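\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\EE}{\mathbb E}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]

\begin{document}

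\title[Semiclassical limit of the GP equation for large data]{Semiclassical limit of the Gross-Pitaevskii equation with Dirichlet boundary condition: large data and the sonic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the WKB expansion of the Gross-Pitaevskii equation with Dirichlet boundary value $1$ or $0$, to any order and with no smallness assumption. The domain is a half-space, a bounded domain or the exterior of an obstacle. We only require that the normal velocity of the smooth limit flow be subsonic on the boundary. In the interior the flow may be supersonic and may contain vacuum. In the half-space the requirement propagates from the initial time, so the expansion holds on the whole lifespan of the limit flow. This removes the smallness hypothesis of Gui and Zhang and answers a question of Chiron and Rousset. For the boundary value $1$ the threshold is sharp: a flow which is supersonic at one boundary point is not the limit, in modulated energy, of any family of solutions.
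\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\e\to0$ in the Gross-Pitaevskii equation
\begin{equation}\label{GP}
\begin{cases}
{\rm GP}(\Psi^\e):=i\e\p_t\Psi^\e+\frac{\e^2}2\Delta\Psi^\e-(|\Psi^\e|^2-1)\Psi^\e=0,\quad x\in\Omega,\\
\Psi^\e|_\Gamma=b,\qquad \Psi^\e|_{t=0}=\Psi_0^\e .
\end{cases}
\end{equation}
Here $\Omega\subset\R^d$, $d\in\{2,3\}$, is a half-space or a smooth domain with compact boundary, $\Gamma=\p\Omega$ is called the wall, and $b\in\{0,1\}$. The value $b=0$ describes a superfluid passing an impenetrable obstacle \cite{PNB}. When $b=1$, which is the case studied in \cite{GZ}, the fluid can cross the wall.

Writing $\Psi^\e=a^\e e^{i\vf^\e/\e}$ and letting $\e\to0$ leads formally to
\begin{equation}\label{Euler}
\p_ta_0+u_0\cdot\na a_0+\tfrac12a_0\dive u_0=0,\qquad
\p_t\vf_0+\tfrac12|u_0|^2+a_0^2-1=0,\qquad u_0=\na\vf_0 .
\end{equation}
This is the irrotational compressible Euler system with density $\rho_0=a_0^2$ and sound speed $|a_0|$. If $z$ is the distance to $\Gamma$, its boundary condition is
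\begin{equation}\label{BC}
\cB\vf_0=0,\quad\text{where}\quad \cB\vf:=\vf|_\Gamma\ \text{ if }b=1,\qquad \cB\vf:=\p_z\vf|_\Gamma\ \text{ if }b=0 .
\end{equation}
In general $a_0|_\Gamma\ne b$, so a boundary layer of width $\e$ and of amplitude one appears.

Without boundary, the limit was justified by G\'erard \cite{Ge} for analytic data and by Grenier \cite{Gr} for Sobolev data. For the Neumann condition, Lin and Zhang \cite{LZ} obtained the convergence of density and momentum from the modulated energy
\begin{equation}\label{ME}
H^\e(t)=\int_\Omega e^\e\,dx,\qquad e^\e=|(\e\na-iu_0)\Psi^\e|^2+(|\Psi^\e|^2-\rho_0)^2 .
\end{equation}
See \cite{AC} for an extension to Euler-Korteweg systems. Chiron and Rousset \cite{CR} justified the full WKB expansion for the Neumann problem in a half-space, where the layer has amplitude $\e$, and left the Dirichlet problem open. Gui and Zhang \cite{GZ} solved it for $b=1$ and $\Omega=\R^3_+$, provided that $(a_0-1,u_0)$ is initially small in a high Sobolev norm. To our knowledge this is still the best result; see the accounts in \cite{AC,AV}. Formal expansions for a different, hydrodynamic boundary condition are built in \cite{AV}, and the half-line is studied by inverse scattering in \cite{MQ}.

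In this paper we replace smallness by the condition that $|\p_z\vf_0|<a_0$ on the wall. For $b=1$ we show that this condition is necessary. For the initial data of \cite{GZ} it holds automatically, whatever their size. We also treat $b=0$, curved walls, and a flow at infinity around an obstacle. The statements are Theorems \ref{main}, \ref{sharp} and \ref{inflow}.

\medskip
We close the introduction with notation. Near $\Gamma$ we use coordinates $(y,z)$, where $y$ is the nearest point of $\Gamma$, and we put
\[
[F]_\e=\chi(z)F(t,y,z/\e).
\]
Here $\chi\equiv1$ in the half-space. Otherwise $\chi\ge0$ is a smooth cutoff supported in the coordinate neighborhood and equal to $1$ near $z=0$. For a real vector field $X$ we set
\[
S_Xf=X\cdot\na f+\tfrac12f\dive X,\qquad D_X=\p_t+X\cdot\na .
\]
We write $\|\cdot\|$ for the $L^2(\Omega)$ norm and $\langle f,g\rangle=\re\int_\Omega f\bar g$. We put $\cH=C^\infty([0,T];H^\infty(\Omega))$ and $\cH_\Gamma=C^\infty([0,T];H^\infty(\Gamma))$. Constants in $\lesssim$ and $\approx$ are independent of $t\in[0,T]$ and of small $\e$.

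\section{Formal asymptotic analysis}\label{Sformal}

For complex $a$ and real $\vf$ we have ${\rm GP}(ae^{i\vf/\e})=Re^{i\vf/\e}$, where
\begin{equation}\label{defR}
R=i\e\cT-aW+\tfrac{\e^2}2\Delta a,\qquad \cT=(\p_t+S_{\na\vf})a,\qquad W=\p_t\vf+\tfrac12|\na\vf|^2+|a|^2-1 .
\end{equation}
Our amplitudes are real near $\Gamma$. In the interior we let the correctors be complex, as in \cite{Gr}, in order to allow vacuum.

\subsection{Outer expansion}
Insert $a=\sum\e^ka_k$ and $\vf=\sum\e^k\vf_k$, where $(a_0,\vf_0)$ is a real solution of \eqref{Euler}. We ask that $W=\sum\e^kW_k$ with real $W_k$ and $W_0=W_1=0$. Then $R$ vanishes formally if, for $k\ge1$,
\begin{equation}\label{outer}
(\p_t+S_{u_0})a_k+S_{\na\vf_k}a_0+ia_0W_{k+1}=f_k,\qquad D_{u_0}\vf_k+2a_0\re a_k=g_k,
\end{equation}
where
\begin{align*}
f_k&=\tfrac i2\Delta a_{k-1}-\sum_{j=1}^{k-1}\bigl(S_{\na\vf_j}a_{k-j}+ia_jW_{k+1-j}\bigr),\\
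g_k&=W_k-\sum_{j=1}^{k-1}\bigl(\tfrac12\na\vf_j\cdot\na\vf_{k-j}+\bar a_ja_{k-j}\bigr).
\end{align*}
The first equation cancels the coefficient of $\e^{k+1}$ in $R$. The second says that $W_k$ is the coefficient of $\e^k$ in $W$. The second equation and the real part of the first form a closed system for $(\re a_k,\vf_k)$.

\subsection{Boundary layer expansion}
We now take
\begin{equation}\label{ansatz}
a=\sum_{k\ge0}\e^k\bigl(a_k+[A_k]_\e\bigr),\qquad \vf=\sum_{k\ge0}\e^k\bigl(\vf_k+\e[\Phi_{k+1}]_\e\bigr),
\end{equation}
with real $A_k,\Phi_{k+1}$ decaying as $Z=z/\e\to\infty$. We call $(a_k,\vf_k,A_k,\Phi_{k+1})$ the profiles of rank $k$. We denote $\p_Z$ by a prime and set
\[
c_k=a_k|_\Gamma,\quad v_k=\p_z\vf_k|_\Gamma,\quad c=c_0,\quad v=v_0,\quad \alpha=c+A_0,\quad U=v+\Phi_1' .
\]
In each term of $R$ which contains a layer profile, expand the outer profiles and the coefficients of the metric in powers of $z=\e Z$. At order $\e^0$ the imaginary part is $U\alpha'+\frac12\alpha U'=(\alpha^2U)'/(2\alpha)$. Together with the real part this gives
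\begin{equation}\label{layer0}
\alpha^2U=c^2v,\qquad \alpha''=\alpha\,(U^2-v^2+2\alpha^2-2c^2),\qquad \alpha|_{Z=0}=b .
\end{equation}
At order $\e^k$, $k\ge1$, we find the linearized equations
\begin{align}
\bigl(\alpha^2(v_k+\Phi_{k+1}')+2\alpha U(c_k+A_k)\bigr)'&=\alpha F_k,\label{L1}\\
-A_k''+(U^2-v^2+6\alpha^2-2c^2)A_k+2\alpha U\Phi_{k+1}'&=G_k.\label{L2}
\end{align}
The sources are real polynomials in $Z$, in derivatives of layer profiles and in traces of derivatives of outer profiles. Each monomial contains a layer profile. The source $F_k$ involves only ranks less than $k$, and $G_k$ involves these and $(a_k,\vf_k)$. We impose
\begin{equation}\label{BCk}
A_k|_{Z=0}=-c_k,\qquad \cB\vf_k=\beta_k:=
\begin{cases}-\Phi_k|_{Z=0}&\text{if }b=1,\\ c^{-2}\int_0^\infty\alpha F_k\,dZ&\text{if }b=0.\end{cases}
\end{equation}
For $b=0$ the last condition is what makes the solution of \eqref{L1} regular at $Z=0$.

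\section{The main results and a sketch of the proof}

Throughout, $(a_0,\vf_0)$ is a real solution of \eqref{Euler}--\eqref{BC} on $[0,T]$ with $a_0-1,\ u_0-u^\infty\in\cH$ and $c\geq0$. The constant vector $u^\infty$ is arbitrary if $\Omega$ is an exterior domain, and zero otherwise. We say that the wall is \emph{subsonic} if
\begin{equation}\label{S}
\inf_{[0,T]\times\Gamma}\,(c-|v|)>0 .
\end{equation}
For $b=0$ this only excludes vacuum on the wall. For $b=1$, \eqref{Euler} and \eqref{BC} give $c^2=1-v^2/2$, so that \eqref{S} means $\sup v^2<2/3$.

\begin{prop}\label{propag}
Suppose that $b=0$, or that $\Omega$ is a half-space. If \eqref{S} holds at $t=0$, then it holds on $[0,T]$. In particular it holds when $b=1$, $\Omega$ is a half-space and $a_0|_{t=0}=1$ on $\Gamma$.
\end{prop}

\begin{defi}
Assume \eqref{S}, and put $h=\sqrt{c^2-v^2}$ and $\gamma_0=\min(1,\inf h)$. We denote by $\cP$ the space of smooth $F(t,y,Z)$ such that $\{e^{\gamma Z}\p_Z^jF(\cdot,Z):Z\ge0\}$ is bounded in $\cH_\Gamma$ for all $j\ge0$ and $\gamma<\gamma_0$.
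\end{defi}

Let $(a_k^{\rm in},\vf_k^{\rm in})_{1\le k\le K}$ be real, with $a_k^{\rm in},\na\vf_k^{\rm in}\in H^\infty$. These data are \emph{compatible} if, for each $k$ in turn, the derivatives $\p_t^j\vf_k|_{t=0}$ computed from \eqref{outer} satisfy $\cB\p_t^j\vf_k=\p_t^j\beta_k$ at $t=0$ for all $j\ge0$.

\begin{prop}\label{profiles}
Assume \eqref{S}. For every $K$, compatible data exist in $H^\infty$. For any compatible data there are profiles of ranks $k\le K$ which take these data and solve \eqref{outer} and \eqref{layer0}--\eqref{BCk}. For $k\ge1$ we have $a_k,\ \vf_k-\vf_k^{\rm in},\ W_{k+1}\in\cH$. The $a_k$ are real near $\Gamma$, and can be taken real everywhere if $\inf a_0>0$. All layer profiles belong to $\cP$, except that for $b=0$ we have $A_0-(\tanh Z-1)\in\cP$.
\end{prop}

With $K=m+2$, we truncate as in \cite{GZ}:
\[
\Psi^{a,m}=a^{\e,m}e^{i\vf^{\e,m}/\e},\quad a^{\e,m}=\sum_{k=0}^{m+1}\e^k(a_k+[A_k]_\e),\quad \vf^{\e,m}=\vf_0+\sum_{k=1}^{m+2}\e^k(\vf_k+[\Phi_k]_\e).
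\]
The error $\mathfrak w=e^{-i\vf^{\e,m}/\e}(\Psi^\e-\Psi^{a,m})$ is measured by
\[
\tn{w}=\|a_0\re w\|+\e\|w\|_{H^1}+\e^3\|w\|_{H^3}.
\]

\begin{thm}\label{main}
Let $b\in\{0,1\}$ and $m\ge2$. Assume \eqref{S}, and let $\Psi^{a,m}$ be built from compatible data. Suppose that
\begin{equation}\label{data}
\Psi_0^\e=b\ \text{ and }\ \Delta\Psi^\e_0=0\ \text{ on }\Gamma,\qquad \tn{\mathfrak w(0)}\lesssim\e^{m+2}.
\end{equation}
Then for all small $\e$ the problem \eqref{GP} has a unique solution $\Psi^\e\in\Psi^{a,m}+C([0,T];H^3\cap H_0^1)$, and
\begin{equation}\label{mainest}
\sup_{[0,T]}\tn{\mathfrak w}\lesssim\e^{m+\frac{3+b}2},\qquad \sup_{[0,T]}\|\mathfrak w\|_{W^{1,\infty}}\lesssim\e^{m-1+\frac b2}.
\end{equation}
\end{thm}

The boundary conditions in \eqref{data} are necessary for a solution in this class. The bound in \eqref{data} holds when the amplitude and phase of $\Psi_0^\e$ differ from those of $\Psi^{a,m}(0)$ by $O(\e^{m+2})$ in $H^3\cap H^1_0$. This is the size of the initial error in \cite[Section 9]{GZ}. Data satisfying \eqref{data} always exist; see the end of the proof.

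For $b=1$ and $\Omega=\R^3_+$, the main theorem of \cite{GZ} gives $\|\mathfrak w\|_{W^{1,\infty}}\lesssim\e^{m-1}$ for $m\ge4$ and small data. There $a_0|_{t=0}=1$ on $\Gamma$. So by Proposition \ref{propag} the smallness can be deleted with nothing put in its place, and $T$ can be any time before the limit flow loses smoothness.

The next result shows that \eqref{S} cannot be dropped in general. It makes no assumption on the form of the solutions or of their data.

\begin{thm}\label{sharp}
Let $b=1$, and suppose that $v^2>2/3$ at a point of $(0,T)\times\Gamma$. Let $\mathcal U$ be any neighborhood of that point in $(0,T)\times\overline\Omega$. Then every family of solutions $\Psi^\e\in C([0,T];H^3_{\rm loc}(\overline\Omega))$ of \eqref{GP} satisfies
\[
\liminf_{\e\to0}\int_{\mathcal U}e^\e\,dx\,dt>0 .
\]
If moreover $u^\infty=0$, $\Psi^\e\in1+C([0,T];H^3)$ and $H^\e(0)\to0$, then $(|\Psi^\e|^2,\e\im(\bar\Psi^\e\na\Psi^\e))$ does not converge to $(\rho_0,\rho_0u_0)$ even in the sense of distributions.
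\end{thm}

When the fluid enters through a subsonic wall, convergence needs no preparation of the data.

\begin{thm}\label{inflow}
Let $b=1$, and assume \eqref{S} and $v\ge0$. Let $T'\le T$, and let $\Psi^\e\in a_0e^{i\vf_0/\e}+C([0,T'];H^3)$ solve \eqref{GP}. Then for $t\le T'$,
\[
H^\e(t)\lesssim H^\e(0)+\e^2\bigl\|\Psi_0^\e-(a_0e^{i\vf_0/\e})|_{t=0}\bigr\|^2+\e .
\]
\end{thm}

\begin{rmk}
We take the smooth limit flow as given, and unlike \cite{GZ} we do not count the derivatives required of it. If $b=1$ and $\max v^2=2/3$, an expansion with exponentially decaying layers is impossible (Remark \ref{sonic}). We do not decide whether $H^\e\to0$ in that borderline case.
\end{rmk}

We now sketch the proof of Theorem \ref{main}. Let $u$ be the velocity of the approximate solution. The energy of \cite{CR} is attached to the derivative $D_u$. It needs $\na u$ to be bounded, which fails in the layer when $b=1$. The energy of \cite{GZ} is attached to $\p_t$. It contains indefinite terms, which are absorbed there by smallness. We use an energy attached to $D_V$, where $V$ is tangent to the wall and equals $u$ away from it. We remove the potential created by the layer by dividing by the amplitude, in the manner of Lassoued and Mironescu \cite{LM}. What remains is coercive if $|u-V|$ is smaller than the amplitude near the wall. By Lemma \ref{lem0}, the Mach number of the normal flow inside the layer never exceeds $|v|/c$, so \eqref{S} suffices.

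\section{The limit system at the wall}

\begin{proof}[Proof of Proposition \ref{propag}]
If $b=0$, the flow of $u_0$ preserves $\Gamma$, and $D_{u_0}a_0=-\frac12a_0\dive u_0$ gives the claim.

Let $b=1$ and let $\Omega$ be a half-space. All derivatives of $\vf_0$ in $(t,y)$ vanish on $\Gamma$. Hence, on $\Gamma$,
\[
\p_t\rho_0+v\p_z\rho_0+\rho_0\p_z^2\vf_0=0,\qquad \p_tv+v\p_z^2\vf_0+\p_z\rho_0=0,\qquad \rho_0=1-\tfrac12v^2 .
\]
Eliminating the derivatives of $\rho_0$ gives $\p_t(v^2)=(\rho_0-v^2)\p_z^2\vf_0$, that is,
\[
\p_t\bigl(1-\tfrac32v^2\bigr)=-\tfrac32\,\p_z^2\vf_0\,\bigl(1-\tfrac32v^2\bigr).
\]
Since $\p_z^2\vf_0$ is bounded, $1-\frac32v^2$ keeps a positive lower bound. Finally, $c=1$ implies $v=0$.
\end{proof}

\begin{rmk}
Both subsonic and supersonic walls occur when $b=1$. Let $\Omega=\{|x|>1\}$, and let $v$ be a constant with $v^2<2$ and $v^2\ne2/3$. The relation $r^{d-1}s(1-s^2/2)=v(1-v^2/2)$ defines $s(r)$ near $r=1$, with $s(1)=v$. Then $\vf_0=\int_1^{|x|}s$ and $a_0=\sqrt{1-s^2/2}$ form a steady solution near $\Gamma$. Extend it to smooth data on $\R^d$ equal to $(a_0,\vf_0)=(1,0)$ for large $|x|$, and solve \eqref{Euler}, which is symmetric hyperbolic in $(2a_0,u_0)$. By finite speed of propagation, the solution remains steady near $\Gamma$ for a short time.
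\end{rmk}

\section{Solvability of the layer equations}

From here through Section \ref{Svalid} we assume \eqref{S}. For $b=1$ and small data, formula \eqref{alpha} and the reduction to \eqref{ode} are due to \cite{GZ}. The profile for $b=0$ is classical; see \cite{PNB}.

\begin{lem}\label{lem0}
The system \eqref{layer0} has a solution with the regularity stated in Proposition \ref{profiles}. If $b=0$, it is $\alpha=c\tanh(cZ)$, $U=\Phi_1=0$. If $b=1$, then $\alpha'\le0$, $c\le\alpha\le1$ and $|U|\le|v|$.
\end{lem}

\begin{proof}
For $b=0$ we have $v=0$, and the check is immediate. For $b=1$, put
\begin{equation}\label{alpha}
\alpha=\sqrt{v^2+B^2},\qquad B=h\,\frac{1+\lambda e^{-2hZ}}{1-\lambda e^{-2hZ}},\qquad \lambda=\frac{\sqrt{1-v^2}-h}{\sqrt{1-v^2}+h}.
\end{equation}
As $h^2=1-\frac32v^2$, we have $0\le\lambda\le\sup\lambda<1$. Thus $\alpha$ decreases from $1$ to $c$.

For any value of $\lambda$ we have $B'=h^2-B^2$, and so $\alpha\alpha'=-B(\alpha^2-c^2)$. Differentiating once more gives
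\begin{equation}\label{second}
\alpha''=\alpha\bigl(c^4v^2\alpha^{-4}-v^2+2\alpha^2-2c^2\bigr).
\end{equation}
Hence $U=c^2v/\alpha^2$ and $\Phi_1=-\int_Z^\infty(U-v)$ solve \eqref{layer0}, and $|U|\le|v|$. Since $\lambda$ is a smooth function of $v$ vanishing at $v=0$, we have $\lambda\in\cH_\Gamma$. Therefore $A_0,\Phi_1\in\cP$.
\end{proof}

\begin{rmk}\label{sonic}
Let $b=1$ and $c>0$, without assuming \eqref{S}. A solution of \eqref{second} tending to $c$ satisfies $(\alpha\alpha')^2=(\alpha^2-c^2)^2(\alpha^2-v^2)$. If $v^2>2/3$, then $c^2<v^2$ and no such solution starts from $1$. If $v^2=2/3$, the only one is given by $\alpha^2=\frac23+(Z+\sqrt3)^{-2}$. So \eqref{S} is also necessary for the existence of an exponentially decaying layer.
\end{rmk}

\begin{lem}\label{lemk}
Let $F_k,G_k\in\cP$ and $c_k,v_k\in\cH_\Gamma$. If $b=0$, assume $v_k=\beta_k$. Then \eqref{L1}--\eqref{L2} has a solution $A_k,\Phi_{k+1}\in\cP$ with $A_k|_{Z=0}=-c_k$.
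\end{lem}

\begin{proof}
If $b=0$, then $U=0$, and \eqref{L1} is solved by
\[
\Phi_{k+1}'=\alpha^{-2}\int_0^Z\alpha F_k-v_k .
\]
This is smooth at $Z=0$ because $\alpha/Z$ is smooth and positive there. It belongs to $\cP$ because $v_k=\beta_k$. If $b=1$, integrating \eqref{L1} from infinity gives
\[
\alpha^2\Phi_{k+1}'+2\alpha UA_k=(c^2-\alpha^2)v_k+2(cv-\alpha U)c_k-\int_Z^\infty\alpha F_k\in\cP .
\]
In both cases \eqref{L2} becomes
\begin{equation}\label{ode}
-A_k''+(6\alpha^2-2c^2-v^2-3U^2)A_k=\widetilde G\in\cP .
\end{equation}

The homogeneous equation has a positive solution $P$. For $b=0$ it is $P=\cosh^{-2}(cZ)$. For $b=1$ it is obtained by differentiating \eqref{alpha} and \eqref{second} in $\lambda$ with $c,v$ fixed:
\[
P=\frac{e^{-2hZ}(1+\lambda e^{-2hZ})}{\alpha\,(1-\lambda e^{-2hZ})^3}.
\]
In both cases $e^{2hZ}P$ and its reciprocal are bounded with all their derivatives. The function
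\[
A_k(Z)=-c_k\frac{P(Z)}{P(0)}+\int_0^Z\!\!\int_s^\infty\frac{P(Z)P(s')}{P(s)^2}\,\widetilde G(s')\,ds'\,ds
\]
solves \eqref{ode}. The kernel and its derivatives in $(t,y,Z)$ are $O(e^{-\gamma_0(Z-s)-\gamma_0(s'-s)})$. Together with \eqref{ode} this gives $A_k\in\cP$. We obtain $\Phi_{k+1}$ by integrating $\Phi'_{k+1}$ from infinity.
\end{proof}

\section{The linearized limit system}

We use two classical results. In both, the coefficients are smooth, the initial data are zero, and the source is smooth and vanishes to infinite order at $t=0$.
\begin{itemize}
\item[(a)] A linear symmetric hyperbolic system on $\R^d$ has a unique smooth solution \cite{BS}.
\item[(b)] Consider in a bounded smooth domain a scalar equation with principal part $\p_t^2+2\mathsf h\cdot\na\p_t-\mathsf g^{ij}\p_i\p_j$, where $(\mathsf g^{ij})$ is positive definite. With the homogeneous Dirichlet condition, or with $\mathsf h=0$ and the homogeneous conormal condition, it has a unique smooth solution \cite{Ik}.
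\end{itemize}
In both cases the energy method gives finite speed of propagation. It also bounds each Sobolev norm of the solution by a Sobolev norm of the source, uniformly for bounded families of coefficients with uniform ellipticity.

\begin{lem}\label{linear}
Let $f,g\in\cH$ and $\beta\in\cH_\Gamma$ be real. For compatible data with $p^{\rm in},\na\phi^{\rm in}\in H^\infty$, the problem
\begin{equation}\label{lin}
(\p_t+S_{u_0})p+S_{\na\phi}a_0=f,\qquad D_{u_0}\phi+2a_0p=g,\qquad \cB\phi=\beta
\end{equation}
has a solution with $p,\ \phi-\phi^{\rm in}\in\cH$. Compatible data exist in $H^\infty$.
\end{lem}

\begin{proof}
Near $\Gamma$ the function $a_0$ is bounded below. There, as in \cite{GZ}, the equations are equivalent to $p=(g-D_{u_0}\phi)/(2a_0)$ and
\begin{equation}\label{wave}
(D_{u_0}+\dive u_0)D_{u_0}\phi-\dive(a_0^2\na\phi)=(D_{u_0}+\dive u_0)g-2a_0f .
\end{equation}

Subtract from $(p,\phi)$ a Borel sum of its formal Taylor series at $t=0$, and then a lifting of the remaining boundary datum. This reduces us to zero initial and boundary data, with sources in $\cH$ vanishing to infinite order at $t=0$. Split the sources by a uniformly locally finite partition of unity. We can arrange that each piece is supported either in a small ball centered on $\Gamma$, or at a fixed positive distance from $\Gamma$. We solve for each piece on a short interval of uniform length, during which its support stays in a slightly larger set of the same kind.

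For an interior piece, differentiate the second equation of \eqref{lin}. This gives a symmetric hyperbolic system for $(2p,\pi)$, where $\pi$ stands for $\na\phi$, with principal part
\[
\bigl(D_{u_0}(2p)+a_0\dive\pi,\ D_{u_0}\pi+a_0\na(2p)\bigr).
\]
Solve it by (a), and define $\phi$ by the second equation of \eqref{lin}. Then $\na\phi-\pi$ solves a homogeneous transport system, so it vanishes.

For a boundary piece, apply (b) to \eqref{wave} in a small smooth domain which agrees with $\Omega$ near the support. If $b=1$, then $\mathsf h=u_0$ and $\mathsf g=a_0^2I-u_0\otimes u_0$. This matrix is positive definite near $\Gamma$, since $|u_0|=|v|$ on $\Gamma$. If $b=0$, we first pass to the Lagrangian coordinates of $u_0$. They preserve $\Omega$, make $\mathsf h=0$ with $\mathsf g$ positive definite, and turn $\p_z\phi=0$ into the conormal condition.

By bounded overlap, the sum of the pieces is smooth in time with values in $H^\infty$. Its final values are compatible data, so we can repeat the construction until time $T$.

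For the last claim, the coefficient of $\p_z^2\phi$ in \eqref{wave} equals $-h^2$ on $\Gamma$. So \eqref{wave} has a formal power series solution in $z$, with coefficients in $\cH_\Gamma$ and with $\cB\phi=\beta$. Take a Borel sum, define $p$ as above, and cut both off near $\Gamma$. They solve \eqref{lin} to infinite order on $\Gamma$, so their values at $t=0$ are compatible.
\end{proof}

\section{Construction of the approximate solution}

\begin{proof}[Proof of Proposition \ref{profiles}]
Lemma \ref{lem0} gives rank $0$. Fix a smooth cutoff $\zeta(z)$, equal to $1$ near $\Gamma$, such that $a_0$ has a positive lower bound on its support. If $\inf a_0>0$ we may take $\zeta\equiv1$.

Suppose that the ranks less than $k$ and $W_1,\dots,W_k$ are known. Then $f_k,g_k\in\cH$, $F_k\in\cP$ and $\beta_k\in\cH_\Gamma$. In the half-space with $b=0$, this uses that $\tanh(z/\e)$ solves the equation exactly, so that every remaining monomial has a factor which is square integrable in $y$.

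Apply Lemma \ref{linear} with $(f,g,\beta)=(\re f_k,g_k,\beta_k)$. It shows that compatible data of rank $k$ exist, and for any such data it gives $(\re a_k,\vf_k)$. Next, extend $u_0$ and $\im f_k$ to $\R^d$ and solve $(\p_t+S_{u_0})s=\im f_k$ with $s|_{t=0}=0$. Put
\[
\im a_k=(1-\zeta)s,\qquad W_{k+1}=a_0^{-1}(\p_t+S_{u_0})(\zeta s).
\]
Then \eqref{outer} holds. Now $G_k\in\cP$ is known, and Lemma \ref{lemk} gives $(A_k,\Phi_{k+1})$.
\end{proof}

From now on $K=m+2$ and $\omega=e^{-\gamma_0z/(2\e)}$. We refine $\Psi^{a,m}$ so that its residual vanishes on the wall.

\begin{prop}\label{approx}
There is a smooth $\Psi^a=ae^{i\vf/\e}$ such that $u=\na\vf$ and the quantities \eqref{defR} have the following properties for small $\e$ and all $j,\ell\ge0$.
\begin{itemize}
\item[(i)] On $\Gamma$ we have $\Psi^a=a=b$ and $R=0$.
\item[(ii)] The functions $\e^{-K-1}R$, $\e^{-K}(a-a^{\e,m})$ and $\e^{-K-1}(\vf-\vf^{\e,m})$ are bounded in $L^2\cap L^\infty$, together with their derivatives $\p_t^j(\e\na)^\ell$.
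\item[(iii)] $|\p_t^j\na^\ell(a-a_0,u-u_0)|\lesssim\e+\e^{-\ell}\omega$ and $|\p_t^j\na^\ell W|\lesssim\e^2+\e^{-\ell}\omega$.
\item[(iv)] There are $\delta>0$ and $\mu<1$, independent of $\e$, such that $a$ is real on $\{z\le4\delta\}$ and satisfies there
\[
a\ge\tfrac12,\ \ |u|\le\mu a\quad\text{if }b=1,\qquad\quad a\approx\min(1,z/\e)\quad\text{if }b=0 .
\]
If $b=0$, then $u$ is tangent to $\Gamma$ and $|\na u|\lesssim1$ in $\Omega$.
\end{itemize}
\end{prop}

\begin{proof}
Truncate \eqref{ansatz} at rank $K$. If $b=1$, add $\e^{K+1}\vf_{K+1}$ to the phase, where $\vf_{K+1}\in\cH$ is any extension of $-\Phi_{K+1}|_{Z=0}$. Then $\Psi^a=a=b$ on $\Gamma$.

By Section \ref{Sformal}, the outer and layer coefficients of $\e^0,\dots,\e^K$ in $R$ vanish. The remaining terms, including the Taylor remainders, carry a factor $\e^{K+1}$. Their powers of $Z$ are absorbed by the decay of the layers, and the errors due to $\chi$ are exponentially small. This gives (ii), and shows that $\e^{-K-1}R|_\Gamma$ is bounded in $\cH_\Gamma$.

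Now add $\e^{K+1}[\lambda_1Z^2e^{-Z}]_\e$ to $a$ and $\e^{K+2}[\lambda_2Z^{1+b}e^{-Z}]_\e$ to $\vf$, with real $\lambda_1(t,y),\lambda_2(t,y)$. The resulting change in $R|_\Gamma$ is exactly
\[
\e^{K+1}(\lambda_1+i\lambda_2)\quad\text{if }b=1,\qquad\quad \e^{K+1}(\lambda_1+i\lambda_2\,\e\p_za|_\Gamma)\quad\text{if }b=0 .
\]
In the second case $\e\p_za|_\Gamma=c^2+O(\e)$. So we can achieve $R|_\Gamma=0$ with $\lambda_1,\lambda_2$ bounded in $\cH_\Gamma$, and (ii) is preserved.

Property (iii) follows from the form of $a,\vf$ and from $W_0=W_1=0$. Near $\Gamma$ we have $a=[\alpha]_\e+O(z+\e)$. If $b=1$, also $u=[U]_\e\na z+O(z+\e)$, and Lemma \ref{lem0} gives $\alpha-|U|\ge c-|v|$. This proves (iv) for $b=1$. If $b=0$, the bounds on $a$ follow by using in addition $a|_\Gamma=0$ and $\e\p_za=[\alpha']_\e+O(\e)$. The field $u$ is tangent because $0=\im R=\e\,\p_z\vf\,\p_za$ on $\Gamma$, and $\na u$ is bounded because $\Phi_1=0$.
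\end{proof}

\section{Some technical lemmas}

Take $\delta$ so small that $\chi=1$ on $[0,4\delta]$. Let $0\le\theta\le1$ be smooth, with $\theta=1$ on $[0,\delta]$ and $\theta=0$ on $[2\delta,\infty)$. Define
\begin{gather*}
\sigma=\theta(z/2)\,a+1-\theta(z/2),\qquad \xi=\xi(w)=\sigma\na(w/\sigma),\\
q=\frac W{\e^2}-\frac{\Delta\sigma}{2\sigma},\qquad \kappa_V=\frac{(\p_t+S_V)\sigma}\sigma .
\end{gather*}
Thus $\sigma$ is real and positive in $\Omega$, and $\sigma=a$ for $z\le2\delta$.

\begin{lem}\label{coeff}
The functions $q$ and $\kappa_u$ are bounded in $W^{1,\infty}([0,T]\times\Omega)$, and $|\cT|\lesssim\e$.
\end{lem}

\begin{proof}
For $z\ge\delta$ this follows from Proposition \ref{approx}(iii) and \eqref{Euler}. For $z\le2\delta$ we have
\[
\e^2q=-\re(R/a),\qquad \e\kappa_u=\im(R/a),\qquad \e\cT=\im R .
\]
The function $R/a$ and its derivatives $\p_t$ and $\e\na$ are $O(\e^{K+1})$. This is clear unless $b=0$ and $z\le\e$. In that region, write $R/a=(\e R/z)/(\e a/z)$ and use Taylor's formula, since $R=a=0$ on $\Gamma$.
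\end{proof}

\begin{lem}\label{hardy}
For $w\in H_0^1(\Omega)$ we have
\begin{gather}
\|(1+\omega/\e)w\|+\|\xi\|\lesssim\|w\|_{H^1},\label{H1}\\
\frac{\e^2}2\|\na w\|^2+\int W|w|^2=\frac{\e^2}2\|\xi\|^2+\e^2\int q|w|^2,\label{H2}\\
\|w\|_{H^1}\lesssim\e^{\frac{b-1}2}\bigl(\|\xi\|+\|w\|\bigr).\label{H3}
\end{gather}
\end{lem}

\begin{proof}
We may assume $w\in C_c^\infty(\Omega)$. Since $\omega/\e+|\na\sigma|/\sigma\lesssim1+1/z$, Hardy's inequality $\|w/z\|\lesssim\|w\|_{H^1}$ gives \eqref{H1}. Expanding $|\xi|^2$ and integrating by parts gives $\|\xi\|^2=\|\na w\|^2+\int|w|^2\Delta\sigma/\sigma$, which is \eqref{H2}.

Let $f=w/\sigma$. If $b=1$, then $\sigma\approx1$, and \eqref{H1} applied to $f$ gives $\|f\na\sigma\|\lesssim\|f\|_{H^1}$. This proves \eqref{H3} for $b=1$.

If $b=0$, put $I(y)=\int_0^{2\delta}(|\xi|^2+|w|^2)\,dz$. For $z\le\delta$, compare $f(y,z)$ with its mean over $(\delta,2\delta)$. By the Cauchy-Schwarz inequality,
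\[
|w(y,z)|^2\lesssim\sigma^2\Bigl(1+\int_z^{2\delta}\sigma^{-2}\Bigr)I(y)\lesssim\sigma^2(1+\e^2/z)I(y)\lesssim I(y).
\]
Hence $\int\omega|w|^2\lesssim\e(\|\xi\|^2+\|w\|^2)$. Since $|W|\lesssim\e^2+\omega$, \eqref{H3} follows from \eqref{H2}.
\end{proof}

\section{Validity of the WKB expansion}\label{Svalid}

Write $\Psi^\e=(a+w)e^{i\vf/\e}$, $w=w_{\rm R}+iw_{\rm I}$, and $n=|a+w|^2-|a|^2$. Then \eqref{GP} becomes
\begin{equation}\label{weq}
i\e(\p_t+S_u)w=-\tfrac{\e^2}2\Delta w+Ww+n(a+w)-R,\qquad w|_\Gamma=0 .
\end{equation}
In the next two lemmas, $w\in C([0,T'];H^3)\cap C^1([0,T'];H_0^1)$ solves \eqref{weq}, with $T'\le T$. We put
\[
\cN=\e^2\|\xi\|^2+\|n\|^2+\e^2\|w\|^2,\qquad \Lambda=\|a_0w_{\rm R}\|+\e\|w\|_{H^1}.
\]

\begin{lem}\label{energy}
If $\|w\|_{L^\infty}\le\e$ on $[0,T']$, then $\cN(t)\lesssim\cN(0)+\e^{2K}$ on $[0,T']$.
\end{lem}

\begin{proof}
\textbf{Step 1.} \emph{The energy identity.} Split $u=V+X$ into smooth real fields, with $V$ tangent to $\Gamma$. Put $\mathbf j=\im(\bar w\na w)$ and
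\begin{gather*}
E=\int_\Omega\mathsf e,\qquad \mathsf e=\tfrac{\e^2}2|\xi|^2+\e^2q|w|^2+\tfrac12n^2+\e X\cdot\mathbf j,\\
\cG=-\tfrac{\e^2}2\Delta w+Ww+n(a+w)-i\e S_Xw .
\end{gather*}
By \eqref{H2}, the derivative of $E$ with respect to $w$ in a direction $\phi\in H_0^1$ is $2\langle\cG,\phi\rangle$. Equation \eqref{weq} reads $\p_tw=-S_Vw-\frac i\e(\cG-R)$. We have $S_Vw\in H_0^1$ and $\langle\cG,i\cG\rangle=0$. Therefore
\begin{equation}\label{dE0}
\frac{dE}{dt}=\int_\Omega\mathsf e^\circ+\frac2\e\langle\cG,iR\rangle,
\end{equation}
where ${}^\circ$ denotes the time derivative computed as if $\p_tw$ were $-S_Vw$.

With this convention $(w/\sigma)^\circ+V\cdot\na(w/\sigma)=-\kappa_Vw/\sigma$. Direct differentiation gives
\begin{align*}
\xi_l^\circ+S_V\xi_l&=-\p_lV^k\,\xi_k-w\,\p_l\kappa_V, & (|w|^2)^\circ+\dive(V|w|^2)&=0,\\
n^\circ+\dive(Vn)&=2\re\bigl(\bar w(\cT-S_Xa)\bigr), & \mathbf j_l^\circ+\dive(V\mathbf j_l)&=-\p_lV^k\,\mathbf j_k .
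\end{align*}
So, with $Y=D_VX-X\cdot\na V$,
\begin{equation}\label{dE}
\begin{split}
\mathsf e^\circ+\dive(V\mathsf e)={}&-\e^2\p_lV^k\re(\bar\xi_l\xi_k)-\tfrac12n^2\dive V-\e^2\re(w\,\bar\xi\cdot\na\kappa_V)\\
&+\e^2|w|^2D_Vq+2n\re\bigl(\bar w(\cT-S_Xa)\bigr)+\e Y\cdot\mathbf j .
\end{split}
\end{equation}
The divergence integrates to zero.

Since $R\in H_0^1$, the polarized form of \eqref{H2} gives
\[
\langle\cG,iR\rangle=\tfrac{\e^2}2\langle\xi(w),i\xi(R)\rangle+\langle\e^2qw+n(a+w)-i\e S_Xw,iR\rangle .
\]
By \eqref{H1} and Proposition \ref{approx}(ii),
\begin{equation}\label{res}
\e^{-1}|\langle\cG,iR\rangle|\lesssim\e^K\bigl(\cN^{1/2}+\e\|S_Xw\|\bigr)+\e^{K-1}\cN .
\end{equation}
Finally, \eqref{weq} gives
\begin{equation}\label{mass}
\frac d{dt}\e^2\|w\|^2=2\e\langle na-R,iw\rangle\lesssim\cN+\e^{2K}.
\end{equation}

\textbf{Step 2.} \emph{The case $b=0$.} Take $V=u$ and $X=Y=0$. For a large constant $C_1$ we have $E+C_1\e^2\|w\|^2\approx\cN$. By Proposition \ref{approx}(iv) and Lemma \ref{coeff}, the integral of the right side of \eqref{dE} is $O(\cN)$. The lemma follows from \eqref{dE0}--\eqref{mass} and Gronwall's inequality.

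\textbf{Step 3.} \emph{The case $b=1$.} Take $X=\theta(z)u$ and $V=(1-\theta(z))u$. The field $V$ vanishes for $z\le\delta$, so it is bounded with all its derivatives. The fields $X$ and $Y$ are bounded and supported in $\{z\le2\delta\}$, and
\begin{equation}\label{fields}
|\dive X|+|\dive Y|+|\na\kappa_V|\lesssim1+\omega/\e,\qquad |S_Xa|=|\cT-(\p_t+S_V)a|\lesssim1 .
\end{equation}
On $\{z\le2\delta\}$ the function $a=\sigma$ is real and $2aw_{\rm R}=n-|w|^2$. Hence
\begin{equation}\label{wR}
\|2aw_{\rm R}\|_{L^2(z\le2\delta)}\le\|n\|+\e\|w\| .
\end{equation}

Integration by parts gives
\[
\int X\cdot\mathbf j=2\int w_{\rm R}S_Xw_{\rm I}=2\int w_{\rm R}\bigl(X\cdot\im\xi+a^{-1}(S_Xa)w_{\rm I}\bigr).
\]
Since $|X|\le\mu a$, we obtain
\[
\Bigl|\e\int X\cdot\mathbf j\Bigr|\le\bigl(\|n\|+\e\|w\|\bigr)\bigl(\mu\e\|\xi\|+C\e\|w\|\bigr).
\]
As $\mu<1$, we again have $E+C_1\e^2\|w\|^2\approx\cN$ for large $C_1$.

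By \eqref{H1}, \eqref{H3} and \eqref{fields},
\[
\e\bigl(\|w\na\kappa_V\|+\|S_Xw\|+\|S_Yw\|\bigr)\lesssim\e\|w\|_{H^1}\lesssim\cN^{1/2}.
\]
Moreover $\re(\bar wS_Xa)=w_{\rm R}S_Xa$ and $\int Y\cdot\mathbf j=2\int w_{\rm R}S_Yw_{\rm I}$, and in both terms \eqref{wR} applies. Thus the integral of the right side of \eqref{dE} is $O(\cN)$. We conclude as in Step 2.
\end{proof}

\begin{lem}\label{high}
If $\|w\|_{L^\infty}+\e\|\na w\|_{L^\infty}\le\e$ on $[0,T']$, then
\[
\sup_{[0,T']}\tn{w}\lesssim\tn{w(0)}+\sup_{[0,T']}\Lambda+\e^{K+1}.
\]
\end{lem}

\begin{proof}
Put $w_1=\e\p_tw$, and write \eqref{weq} as $iw_1=\cL w+Q-R$, where
\[
\cL=-\tfrac{\e^2}2\Delta+\cM,\qquad \cM w=-i\e S_uw+Ww+2a\re(\bar aw),\qquad Q=a|w|^2+nw .
\]
The operator $\cL$ is symmetric for $\langle\cdot,\cdot\rangle$ on $H_0^1$. Dots on $\cM$ denote time derivatives of its coefficients. Set
\[
\|f\|_1=\|f\|+\e\|\na f\|,\qquad N_3=\e^3\|w\|_{H^3},\qquad \Theta=\Lambda+\e^2\|w\|_{H^2}+\e^{K+1}.
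\]

By Proposition \ref{approx}(iii),
\[
\cM w=-i\e u\cdot\na w+2a_0^2w_{\rm R}+k_1w+k_2\bar w,\qquad |\p_t^j(\e\na)^\ell(k_1,k_2)|\lesssim\e+\omega .
\]
Using \eqref{H1}, the identity $\p_t(a_0^2)=2a_0\p_ta_0$ and the hypothesis on $w$, we find
\[
\|\cM w\|_1+\|\dot\cM w\|_1+\e\|\ddot\cM w\|+\|Q\|_1\lesssim\Theta,\qquad \|\p_tQ\|_1\lesssim\|w_1\|_1+\Theta .
\]
Also $\|\cM w_1\|+\|\dot\cM w_1\|\lesssim\|w_1\|_1$. It follows that $\|iw_1+\frac{\e^2}2\Delta w\|_1\lesssim\Theta$. With the elliptic estimate $\|w\|_{H^3}\lesssim\|\Delta w\|_{H^1}+\|w\|_{H^1}$, this gives
\begin{equation}\label{ell}
\|w_1\|\lesssim\Theta,\qquad \|w_1\|_1+\Theta\approx N_3+\Theta .
\end{equation}

Let $F=\p_t(Q-R)\in H_0^1$. Then $i\e\p_tw_1=\cL w_1+\e\dot\cM w+\e F$. Pair this equation with $\p_tw_1$. For $I=\langle\cL w_1,w_1\rangle+2\e\langle\dot\cM w,w_1\rangle$ we obtain
\[
\frac{dI}{dt}=\langle3\dot\cM w_1+2\e\ddot\cM w,w_1\rangle-2\langle iF,\cL w_1+\e\dot\cM w\rangle\lesssim N_3^2+\Theta^2 .
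\]
Pairings with $\cL w_1$ are taken in the duality of $H^{-1}$ and $H_0^1$. To justify the identity, derive it for time difference quotients of $w$, integrate in time, and pass to the limit. The quotients converge in $H_0^1$, and all terms are continuous for that norm.

By \eqref{ell}, $|I-\frac{\e^2}2\|\na w_1\|^2|\lesssim\Theta(N_3+\Theta)$. Hence $I+C\Theta^2\approx N_3^2+\Theta^2$ for large $C$. By interpolation, $\e^2\|w\|_{H^2}\lesssim(\Lambda N_3)^{1/2}$. Therefore
\[
N_3(t)^2\lesssim N_3(0)^2+\sup_{[0,T']}\Lambda^2+\e^{2K+2}+\int_0^tN_3^2,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1.} \emph{Local existence.} Fix $\e$. The difference $r=\Psi^\e-\Psi^a$ solves a Schr\"odinger equation for the Dirichlet Laplacian. Its nonlinearity is a polynomial in $(r,\bar r)$ without constant term, whose coefficients are bounded with all derivatives. Its source $-Re^{i\vf/\e}$ is smooth in time with values in the algebra $H^2\cap H_0^1$. By contraction there is a unique maximal solution in $C(H^2\cap H_0^1)\cap C^1(L^2)$, which continues as long as its $H^2$ norm is bounded.

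The derivative $\p_tr$ solves the linearized equation, whose potentials are bounded multipliers on both $L^2$ and $H_0^1$. By \eqref{data}, $\p_tr(0)\in H_0^1$. Hence $\p_tr\in C(H_0^1)$, and elliptic regularity gives $r\in C(H^3)$.

\textbf{Step 2.} \emph{Uniform bounds.} With $\vartheta=(\vf-\vf^{\e,m})/\e$ we have $\mathfrak w-w=a-a^{\e,m}+(a+w)(e^{i\vartheta}-1)$. So Proposition \ref{approx}(ii) gives
\begin{equation}\label{compare}
\tn{\mathfrak w-w}\lesssim\e^K+\e^{K-1}\tn{w}.
\end{equation}
In particular $\tn{w(0)}\lesssim\e^K$. Agmon's inequality $\|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$ and interpolation give
\begin{equation}\label{agmon}
\|f\|_{L^\infty}+\e\|\na f\|_{L^\infty}\lesssim\e^{-3/2}\tn{f}.
\end{equation}
Thus the hypothesis of Lemma \ref{high} holds strictly at $t=0$.

Let $[0,T']$ be an interval on which it holds. There $|n-2a_0w_{\rm R}|\lesssim(\e+\omega)|w|$, so Lemma \ref{hardy} yields
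\[
\cN^{1/2}\lesssim\Lambda\lesssim\e^{\frac{b-1}2}\cN^{1/2}.
\]
Lemmas \ref{energy} and \ref{high} now give $\tn{w}\lesssim\e^{K+(b-1)/2}$ on $[0,T']$. By \eqref{agmon},
\[
\|w\|_{L^\infty}+\e\|\na w\|_{L^\infty}\le C\e^{m+b/2}\le\e/2
\]
for small $\e$, because $m\ge2$. By continuity, the solution and these bounds extend to $[0,T]$. Then \eqref{compare} and \eqref{agmon} give \eqref{mainest}.

Finally, Proposition \ref{approx}(i) and \eqref{compare} show that $\Psi_0^\e=\Psi^a(0)$ satisfies \eqref{data}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inflow}]
Build $\Psi^a$ with $m=2$ from compatible data in $H^\infty$. On $\Gamma$ we have $\p_z\vf=c^2v+\e g^\e$, with $g^\e$ bounded in $\cH_\Gamma$. We repeat Step 1 of Lemma \ref{energy}, which did not use the smallness of $w$, with
\[
X=\e\,\theta(z)g^\e\,\na z,\qquad V=u-X .
\]

Now $V\cdot\na z=c^2v\ge0$ on $\Gamma$, and two boundary terms appear. Since $S_Vw=c^2v\,\p_zw$ on $\Gamma$, Green's formula adds $-\e^2\int_\Gamma c^2v|\p_zw|^2$ to the right side of \eqref{dE0}. The divergence in \eqref{dE} contributes $+\frac{\e^2}2\int_\Gamma c^2v|\p_zw|^2$. The sum of the two is nonpositive.

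Next, $\na V=\e^{-1}[U']_\e\na z\otimes\na z+O(1)$, and $U'=(c^2v/\alpha^2)'\ge0$ by Lemma \ref{lem0}. So the integrals of the first two terms on the right of \eqref{dE} are at most $C\cN$. We also have
\[
|X|+|\na X|\lesssim\e,\qquad |Y|+|S_Xa|+\e|\na\kappa_V|\lesssim\e+\omega,
\]
using $\kappa_V=\kappa_u-S_X\sigma/\sigma$. By Lemmas \ref{coeff} and \ref{hardy}, the remaining terms contribute $O(\cN)$, and $E+C_1\e^2\|w\|^2\approx\cN$. Hence $\cN(t)\lesssim\cN(0)+\e^{2K}$, whatever the size of $w$.

By \eqref{H1}, multiplication by $e^{\pm i(\vf-\vf_0)/\e}$ is uniformly bounded on $H_0^1$. Thus
\[
\cN\approx\|(\e\na-iu_0)(\Psi^\e-\Psi^a)\|^2+\bigl\||\Psi^\e|^2-|\Psi^a|^2\bigr\|^2+\e^2\|\Psi^\e-\Psi^a\|^2 .
\]
The modulated energy \eqref{ME} of $\Psi^a$ is $O(\e)$, and $\|\Psi^a-a_0e^{i\vf_0/\e}\|\lesssim1$. The theorem follows from the triangle inequality.
\end{proof}

\section{Failure of the limit at a supersonic wall}

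\begin{proof}[Proof of Theorem \ref{sharp}]
Suppose that $\int_{\mathcal U}e^\e\to0$ along a sequence. We show that the density, averaged in $(t,y)$, satisfies a differential inequality which leads to a contradiction. In this proof $v$ and $\varrho=1-v^2/2$ are the normal velocity and the density at the given point. Thus $0\le\varrho<v^2$. Put
\[
j_*=\varrho v,\qquad \Pi_*=\varrho v^2+\tfrac12\varrho^2 .
\]

\textbf{Step 1.} \emph{Averaged fluxes.} Write $dx=\cJ(y,z)\,dS(y)\,dz$, with $\cJ=1$ on $\Gamma$. The function $\psi=\cJ^{1/2}\Psi^\e$ equals $1$ on $\Gamma$ and solves
\[
\tfrac{\e^2}2\p_z^2\psi+L\psi=(\cJ^{-1}|\psi|^2-1)\psi,\qquad L=i\e\p_t+\tfrac{\e^2}2\mathcal A_z .
\]
Here $\mathcal A_z$ is a real second order operator on $\Gamma$, symmetric for $dS$ and smooth in $z$. Let $\eta(t,y)\ge0$ be a test function of integral $1$ supported near the given point, and let $\EE f(z)=\iint\eta f\,dS\,dt$. Define
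\[
r=\EE|\psi|^2,\qquad j=\e\im\EE(\bar\psi\p_z\psi),\qquad \Pi=\EE\Bigl(\e^2|\p_z\psi|^2+\frac{|\psi|^4}{2\cJ}\Bigr)-\frac{\e^2}4\p_z^2r .
\]
The equation gives
\begin{equation}\label{Pi}
\Pi=\EE\Bigl(\frac{\e^2}2|\p_z\psi|^2-\frac{|\psi|^4}{2\cJ}+|\psi|^2+\re(\bar\psi L\psi)\Bigr).
\end{equation}
Using it again, with the symmetry of $L$ and the notation $[L,\eta]=L\eta-\eta L$, we find
\begin{align*}
\p_zj&=\e^{-1}\im\iint\bar\psi\,[L,\eta]\psi\,dS\,dt,\\
\p_z\Pi&=\re\iint\p_z\bar\psi\,[L,\eta]\psi\,dS\,dt+\tfrac12\EE\bigl(\e^2\re(\bar\psi(\p_z\mathcal A_z)\psi)-|\psi|^4\p_z\cJ^{-1}\bigr).
\end{align*}
We have $|[L,\eta]\psi|\le C_\eta\e(|\psi|+\e|\na\psi|)$. After one integration by parts in $y$ it follows that
\[
|\p_zj|+|\p_z\Pi|\le C_\eta\iint_{\operatorname{supp}\eta}(1+e^\e)\,dS\,dt .
\]
So for small $\ell>0$ the oscillation of $j$ and $\Pi$ on $[0,\ell]$ is at most $C_\eta\ell+o(1)$.

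Since $e^\e\to0$ in $L^1(\mathcal U)$, the function $r$ is bounded in $L^1(0,\ell)$. For the same reason, in distributions on $(0,\ell)$,
\[
j\to\EE(\cJ\rho_0\p_z\vf_0),\qquad \Pi\to\EE\bigl(\cJ\rho_0(\p_z\vf_0)^2+\tfrac12\cJ\rho_0^2\bigr).
\]
Given $\tau>0$, choose first the support of $\eta$, then $\ell$, then $\e$ small. We obtain
\begin{equation}\label{flux}
|j-j_*|+|\Pi-\Pi_*|\le\tau\quad\text{on }[0,\ell],\qquad \cJ^{-1}\ge1-\tau\quad\text{for }z\le\ell .
\end{equation}

\textbf{Step 2.} \emph{The differential inequality.} Put $M(Z)=r(\e Z)$, and let $p=\log M$ where $M>0$. Then $M\in C^2$ and $M(0)=1$. The Cauchy-Schwarz inequality gives
\begin{equation}\label{CS}
\tfrac14M'^2+j^2\le M\,\EE(\e^2|\p_z\psi|^2),\qquad M^2\le\EE|\psi|^4 .
\end{equation}
Introduce
\begin{gather*}
F(M)=\frac{j_*^2}M+\frac{M^2}2-\Pi_*=(M-\varrho)\Bigl(\frac{M+\varrho}2-\frac{\varrho v^2}M\Bigr),\\
G(M)=\frac{4(M-\varrho)^2(M-v^2)}{M^2}.
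\end{gather*}
A computation shows that $dG/dM=8F/M^2$. Since $\varrho=1-v^2/2$, we also have $G(1)=4(2\Pi_*-1-j_*^2)$.

For $M\ge v^2$ we have $F(M)\ge\frac12(M-\varrho)^2$. So there are $M_1\in(\varrho,v^2)$ and $\nu>0$ such that $F(M)\ge\nu M^2$ for $M\ge M_1$. Note that $G(M_1)<0$. These constants, and the constants $C$ below, depend only on $v$.

By the definition of $\Pi$, \eqref{flux} and \eqref{CS}, for small $\tau$,
\begin{equation}\label{convex}
p''\ge\frac{4F(M)}M-C\tau M\ge2\nu M\qquad\text{wherever }M\ge M_1 .
\end{equation}
At $z=0$, \eqref{Pi} reads $2\Pi=\EE(\e^2|\p_z\psi|^2)+1+O(\e^2)$. With \eqref{flux} and \eqref{CS}, this gives for small $\e$
\begin{equation}\label{slope}
p'(0)^2\le G(1)+C\tau .
\end{equation}

\textbf{Step 3.} \emph{Contradiction.} If $v^2>1$, then $G(1)<0$ and \eqref{slope} is impossible for small $\tau$. So let $v^2\le1$; then $M_1<1$.

Suppose that $M$ reaches $M_1$ for the first time at $Z_1\le\ell/\e$. Then $p'(Z_1)\le0$, and by convexity $p'\le0$ on $[0,Z_1]$. Multiplying \eqref{convex} by $2p'$ gives $(p'^2-G(M))'\le-2C\tau M'$ on this interval. With \eqref{slope} we get
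\[
0\le p'(Z_1)^2\le G(M_1)+3C\tau,
\]
which is false for small $\tau$.

Thus \eqref{convex} holds on all of $[0,\ell/\e]$, and $p(Z)\ge\nu M_1Z^2-CZ$ there. It follows that $r\to\infty$ uniformly on $[\ell/2,\ell]$. This contradicts the bound on $r$ in $L^1$, and proves the first assertion.

\textbf{Step 4.} \emph{Weak convergence.} Under the additional hypotheses, the energies
\[
\mathcal E^\e=\int\e^2|\na\Psi^\e|^2+(|\Psi^\e|^2-1)^2,\qquad \mathcal E_0=\int\rho_0|u_0|^2+(\rho_0-1)^2
\]
are conserved, since $\p_t\Psi^\e=\p_t\vf_0=0$ on $\Gamma$. With $J^\e=\e\im(\bar\Psi^\e\na\Psi^\e)$ we have
\[
H^\e=\mathcal E^\e-\mathcal E_0-2\int u_0\cdot(J^\e-\rho_0u_0)+\int\bigl(|u_0|^2-2(\rho_0-1)\bigr)(|\Psi^\e|^2-\rho_0).
\]
At $t=0$, the assumption $H^\e(0)\to0$ makes both integrals tend to zero, so $\mathcal E^\e\to\mathcal E_0$. Hence $|\Psi^\e|^2-1$ is bounded in $L^2$ and $J^\e$ is bounded in $L^2+L^{4/3}$, uniformly in time. Convergence in distributions would then give $\int_0^TH^\e\,dt\to0$, which contradicts the first assertion.
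\end{proof}

\end{document}
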